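\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\renewcommand{\vec}[1]{\overrightarrow{#1}}

\title{The optimal error in the second-order Boltzmann--Gibbs principle\\ for asymmetric exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The second-order Boltzmann--Gibbs principle replaces a local function by a quadratic function of the density in a box of size $L$. The known bounds on the variance of the error are linear in $L$. We prove that for asymmetric exclusion the correct order is $\sqrt L$. The bound is uniform in time, holds for all densities, local functions and space-time weights, and comes with a matching lower bound. It applies to every irreducible finite-range lattice gas with Bernoulli invariant measures and mean current $\eps\rho(1-\rho)$. For weak asymmetry the order is $\min\{L,\sqrt L/\eps\}$, up to a logarithm in a logarithmic window at the crossover. For functions of degree three or more, the error at fixed asymmetry is bounded.
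\end{abstract}

\section{Introduction}

In a conservative particle system the density is the slowest observable. The Boltzmann--Gibbs principle of Brox and Rost \cite{BR} makes this precise: after integration in space and time, a local function may be replaced by a multiple of the density. Gon\c calves and Jara \cite{GJ} identified the next term, a quadratic function of the density in a box of size $L$. Gon\c calves, Jara and Simon \cite{GJS} proved this second-order principle for polynomial functions without assuming a spectral gap. Their main theorem states that, in the time scale $n^a$,
\begin{multline}\label{eq:old}
\E_\rho\Big[\Big(\int_0^t\sum_{x\in\Z}v(x)\Big\{\bar\eta_{sn^a}(x)\bar\eta_{sn^a}(x+1)-\big(\vec\eta^L_{sn^a}(x)\big)^2+\frac{\chi(\rho)}L\Big\}ds\Big)^2\Big]\\
\le Ct\Big\{\frac L{n^{a-1}}+\frac{tn}{L^2}\Big\}\|v\|_{2,n}^2 .
\end{multline}
The notation is recalled in Section \ref{sec:frame}.

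The principle has been extended to many other dynamics; see \cite{GJSe,BGS} and, recently, \cite{DS,Gab}. To our knowledge, the factor $L$ in \eqref{eq:old} has not been improved for any of them. It comes from the $H_{-1}$ norm of the symmetric part of the generator, which needs a time $L^2$ to relax a box. For the asymmetric simple exclusion process (ASEP), this factor is the reason why \cite{G,GJS} reach the time scale $n^{4/3}$ and not $n^{3/2}$.

Here we show that for the ASEP the factor $L$ can be replaced by $\sqrt L$, and by nothing smaller. The same holds for a class of lattice gases that need not be gradient, attractive or integrable. We also allow any local function, time-dependent weights and an asymmetry that vanishes with $n$.

The exponent $3/2$ is known for the density correlations of these processes, by the work of Bal\'azs and Sepp\"al\"ainen \cite{BS} for the ASEP, of Quastel and Valk\'o \cite{QV1,QV2} for finite-range exclusion, and of Bal\'azs, Quastel and Sepp\"al\"ainen \cite{BQS} for weak asymmetry. Those results do not give our bound. At a microscopic time $T\gg L^{3/2}$, the local function and its replacement each have variance of order $T^{4/3}$ per site. What we prove is that their difference has variance only $O(T\sqrt L)$.

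We keep the multiscale scheme of \cite{G,GJ} and change the estimate used at each scale. We find an event of the noise alone, of probability bounded below, on which the dynamics can erase a typical rearrangement of a box of size $\ell$ in a time of order $\ell^{3/2}$, whatever the configuration far from the box. This gives a decomposition into forward and backward martingales, in which distant boxes are exactly orthogonal. The upper bound uses no previous result on scaling exponents.

Two questions remain open. We assume that the mean current is a quadratic function of the density, whereas the result should hold for every lattice gas whose current has nonzero curvature. Also, for weak asymmetry our upper and lower bounds differ by a logarithm in a narrow range of $L$.

The paper is organized as follows. Section \ref{sec:frame} contains the assumptions and the results, and Section \ref{sec:app} the examples. The principle is proved in Section \ref{sec:proof}, its version for higher degree functions in Section \ref{sec:higher}, and its optimality in Section \ref{sec:lower}.

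\section{Framework and statement of the results}\label{sec:frame}

\subsection{The microscopic dynamics}

Let $\Omega=\{0,1\}^\Z$ and let $\nu_\alpha$ be the Bernoulli product measure of density $\alpha$. We write $(\tau_x\eta)(y)=\eta(x+y)$, $\tau_xf=f\circ\tau_x$ and $\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta)$, where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Fix $\rho\in(0,1)$ and set $\bar\eta(x)=\eta(x)-\rho$ and $\chi(\rho)=\rho(1-\rho)$. The norms $\|\cdot\|_p$ and the product $\langle\cdot,\cdot\rangle$ refer to $\nu_\rho$.

Fix $R\in\mathbb N$ and $\delta>0$. We consider generators
\[
\cL f(\eta)=\sum_{x\in\Z}\sum_{y=1}^Rc_y(\tau_x\eta)\nabla_{x,x+y}f(\eta),
\]
where each $c_y:\Omega\to[0,\delta^{-1}]$ depends only on the sites of $[-R,R]$. The rates may depend on the scaling parameter $n$.

\begin{ass}[Invariant measures]\label{a1}
The measure $\nu_\rho$ is invariant.
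\end{ass}

\begin{ass}[Dirichlet form]\label{a2}
For every local function $f$,
\[
-\langle f,\cL f\rangle\ge\delta D(f),\qquad\text{where } D(f):=\sum_{z\in\Z}\|\nabla_{z,z+1}f\|_2^2 .
\]
\end{ass}

\begin{ass}[Mean current]\label{a3}
There is $\eps=\eps_n\in[0,1]$ such that, for all $\alpha\in[0,1]$,
\[
j(\alpha):=\sum_{y=1}^Ry\int c_y(\eta)\big(\eta(0)-\eta(y)\big)\,d\nu_\alpha=\eps\,\alpha(1-\alpha).
\]
\end{ass}

We denote by $(\eta_t)_{t\ge0}$ the process generated by $\cL$ and started from $\nu_\rho$, and by $\E_\rho$ its expectation.

\subsection{The second-order Boltzmann--Gibbs principle}

For a local function $f$, the mean $\tilde f(\alpha)=\int f\,d\nu_\alpha$ is a polynomial. Let $d\ge2$ be a bound on its degree. For $L\ge d$ put
\[
U_{k,L}=\binom Lk^{-1}\sum_{\substack{\Lambda\subset\{1,\dots,L\}\\|\Lambda|=k}}\ \prod_{x\in\Lambda}\bar\eta(x),
\qquad
\Psi_Lf=\sum_{k=0}^d\frac{\tilde f^{(k)}(\rho)}{k!}\,U_{k,L}.
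\]
The functions $f$ and $\Psi_Lf$ have the same mean under every $\nu_\alpha$. If $f$ is supported in $\{1,\dots,L\}$, then $\Psi_Lf$ is its conditional expectation given the number of particles in that box. As in \cite{GJS}, let
\[
\vec\eta^L(x)=\frac1L\sum_{y=x+1}^{x+L}\bar\eta(y),\qquad \|v\|_{2,n}^2=\frac1n\sum_{x\in\Z}v(x)^2 .
\]
Finally, set $\Theta_0(L)=L$ and, for $\eps>0$,
\[
\Theta_\eps(L)=\min\Big\{L,\ \frac{\sqrt L}\eps+\frac{\log^2(2/\eps)}{\eps^2}\Big\}.
\]
In the three theorems below, the constants depend only on $f,\rho,R,\delta$.

\begin{theorem}[Second-order Boltzmann--Gibbs principle]\label{th:BG}
Let Assumptions \ref{a1}--\ref{a3} hold, and let $f$ be a local function with $\tilde f(\rho)=\tilde f'(\rho)=0$. For all $n\in\mathbb N$, $a,t>0$, $L\ge d$ and $v\in L^2([0,t];\ell^2(\Z))$,
\begin{equation}\label{eq:BG1}
\E_\rho\Big[\Big(\int_0^t\sum_{x\in\Z}v_s(x)\,\tau_x(f-\Psi_Lf)(\eta_{sn^a})\,ds\Big)^2\Big]
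\le C\,\frac{\Theta_\eps(L)}{n^{a-1}}\int_0^t\|v_s\|_{2,n}^2\,ds .
\end{equation}
Moreover, for all $L\ge1$,
\begin{multline}\label{eq:BG2}
\E_\rho\Big[\Big(\int_0^t\sum_{x\in\Z}v_s(x)\Big\{\tau_xf(\eta_{sn^a})-\frac{\tilde f''(\rho)}2\Big(\big(\vec\eta^L_{sn^a}(x)\big)^2-\frac{\chi(\rho)}L\Big)\Big\}ds\Big)^2\Big]\\
\le C\Big\{\frac{\Theta_\eps(L)}{n^{a-1}}+\frac{tn}{L^2}\Big\}\int_0^t\|v_s\|_{2,n}^2\,ds .
\end{multline}
\end{theorem}

Any local function meets the hypothesis after subtracting $\tilde f(\rho)+\tilde f'(\rho)\bar\eta(0)$. For $f=\bar\eta(0)\bar\eta(1)$ and fixed $\eps>0$, the bound \eqref{eq:BG2} is \eqref{eq:old} with $\sqrt L$ in place of $L$.

\begin{theorem}[Optimality]\label{th:lower}
In the setting of Theorem \ref{th:BG}, suppose that $\tilde f''(\rho)\ne0$. There are $c>0$ and $L_0$ with the following property. Let $L\ge L_0$ and $A_1,A_2\ge0$. Suppose that the left side of \eqref{eq:BG1}, or that of \eqref{eq:BG2}, is at most
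\[
t\Big\{\frac{A_1}{n^{a-1}}+A_2\frac{tn}{L^2}\Big\}\|v\|_{2,n}^2
\]
for all $t>0$ and all time-independent $v$. Then $A_1+A_2\ge c\min\{L,\sqrt L/\eps\}$.
\end{theorem}

The two theorems match up to a constant when $\eps$ is fixed. They match uniformly in $\eps$ outside the window $\eps^{-2}<L<\eps^{-2}\log^4(2/\eps)$. Inside it they differ by a factor at most $C\log(2/\eps)$.

\subsection{Consequences}

For cubic polynomials, \cite{GJS} obtains the same error as in \eqref{eq:old}. With a drift, no replacement is needed for such functions.

\begin{theorem}[Higher degree functions]\label{th:cubic}
In the setting of Theorem \ref{th:BG}, suppose that $\eps>0$ and $\tilde f''(\rho)=0$. Then
\[
\E_\rho\Big[\Big(\int_0^t\sum_{x\in\Z}v_s(x)\,\tau_xf(\eta_{sn^a})\,ds\Big)^2\Big]\le C\,\frac{\log^2(2/\eps)}{n^{a-1}}\int_0^t\|v_s\|_{2,n}^2\,ds .
\]
\end{theorem}

The next statement concerns the nonlinear term in the martingale decomposition of the density fluctuation field.

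\begin{corollary}\label{cor}
In the setting of Theorem \ref{th:BG}, let $\eps_n=bn^{-\gamma}$ with $b\in(0,1]$ and $0\le\gamma<1/2$. If $a<3/2+\gamma$ and $\sup_{n,s}\|v^n_s\|_{2,n}<\infty$, then
\[
\lim_{n\to\infty}\E_\rho\Big[\Big(\frac{\eps_nn^{a-1}}{\sqrt n}\int_0^t\sum_{x\in\Z}v^n_s(x)\,\tau_xf(\eta_{sn^a})\,ds\Big)^2\Big]=0 .
\]
\end{corollary}

\begin{proof}
Take $L=n$, so that $\Theta_{\eps_n}(L)\le C\sqrt n/\eps_n$. Use \eqref{eq:BG1} for $f-\Psi_Lf$. For $\Psi_Lf$, whose $L^2$ norm is $O(1/L)$, use the Cauchy--Schwarz bound \eqref{eq:CS} below. The expectation is at most $C(x_n+x_n^2)$, where $x_n=t\eps_nn^{a-3/2}\to0$.
\end{proof}

\section{Applications to interacting particle systems}\label{sec:app}

\subsection{The ASEP and the WASEP}

Let $\cL^\eps$ be the generator of the simple exclusion process with rate $p=(1+\eps)/2$ to the right and rate $q=(1-\eps)/2$ to the left. Assumptions \ref{a1}--\ref{a3} hold for every $\eps\in[0,1]$, including the totally asymmetric case.

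For fixed $\eps>0$, the optimal factor in the principle is $\sqrt L$. For $\eps=bn^{-\gamma}$ and $L=\lceil n^\theta\rceil$, it is of order exactly $n^{\min\{\theta,\,\gamma+\theta/2\}}$.

Corollary \ref{cor} with $\gamma=0$ takes the argument of \cite{G,GJS} from $a<4/3$ to the conjectured range $a<3/2$. For the density field itself this threshold is already a consequence of \cite{BS}. The corollary gives it for every local function and for weights with no regularity. In particular, the weights may travel along the characteristics, as required when $\rho\neq1/2$.

\subsection{Finite-range and speed change exclusion processes}

The assumptions hold for the exclusion process with any finite-range jump kernel $p(\cdot)$ whose symmetrization is irreducible, with $\eps=\sum_yyp(y)$ normalized to lie in $[0,1]$. They also hold for the nearest-neighbour rates
\[
c_1(\eta)=c(\eta)+\eps\,\eta(0)(1-\eta(1)),
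\]
where $c$ is any positive local function that does not depend on $\eta(0)$ and $\eta(1)$. In general this process is neither gradient nor attractive.

The speed change example worked out in \cite{GJS} has a cubic current, and is not covered. Neither is the Hamiltonian system considered there.

\section{Proof of the second-order Boltzmann--Gibbs principle}\label{sec:proof}

By a change of time we may take $n=1$. For a local function $g$ of mean zero, let $\tn g_T$ be the smallest constant such that, for all $v$,
\[
\E_\rho\Big[\Big(\int_0^T\sum_xv_s(x)\,\tau_xg(\eta_s)\,ds\Big)^2\Big]\le\tn g_T^2\int_0^T\sum_xv_s(x)^2\,ds ,
\]
and let $\tn g=\sup_{T>0}\tn g_T$. These are translation invariant seminorms, and \eqref{eq:BG1} says that $\tn{f-\Psi_Lf}^2\le C\Theta_\eps(L)$. If $g$ is supported in an interval of $\ell$ sites, the Cauchy--Schwarz inequality and independence give
\begin{equation}\label{eq:CS}
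\tn g_T^2\le2T\ell\,\|g\|_2^2 .
\end{equation}
By density, we may therefore assume that $v$ is continuous in time and supported in a fixed finite set.

Let $\mathcal C_\ell$ be the space of functions $w$ of $\eta(1),\dots,\eta(\ell)$ with $\tilde w\equiv0$. Equivalently, the average of $w$ over the permutations of these sites vanishes. The Kipnis--Varadhan inequality and the spectral gap of symmetric exclusion give the classical bound
\begin{equation}\label{eq:KV}
\tn w^2\le C\ell^3\|w\|_2^2,\qquad w\in\mathcal C_\ell;
\end{equation}
see \cite{GJ} and \cite[Lemma 2.4]{KLO}. Our aim is to replace $\ell^3$ by $\ell^{5/2}/\eps$.

\subsection{Reduction to the simple exclusion process}

The following lemma adapts the sector condition of Varadhan \cite{Var} and the comparison method of Sethuraman \cite{Set}; see also \cite{QV1}.

\begin{lemma}[Comparison]\label{lem:comp}
Let $\cL$ and $\cL'$ satisfy Assumptions \ref{a1} and \ref{a2} and have the same mean current $j$. Let $W_s=\sum_xv_s(x)\tau_xg$. Then the second moments of $\int_0^TW_s(\eta_s)\,ds$ under the two dynamics agree up to a factor that depends only on $\rho,R,\delta$.
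\end{lemma}

\begin{proof}
Write $\cB=\cL-\cL'=\sum_x\cB_x$, where $\cB_x=\sum_y(\tau_x\hat c_y)\nabla_{x,x+y}$ and $\hat c_y=c_y-c_y'$. We first show that, for local $F$ and $G$,
\begin{equation}\label{eq:sector}
|\langle F,\cB G\rangle|\le CD(F)^{1/2}D(G)^{1/2}.
\end{equation}

Let $b(\eta)=\sum_y(\hat c_y(\eta^{0,y})-\hat c_y(\eta))$, so that $\int\cB_xG\,d\nu_\alpha=\int G\,\tau_xb\,d\nu_\alpha$ for every $\alpha$. Expand $b$ in the monomials $\prod_{x\in\Lambda}\bar\eta(x)$. By invariance of $\nu_\rho$, its coefficients sum to zero over the translates of each $\Lambda$. Hence $b=\tau_1h-h$, where $h$ is supported in $[-R,R-1]$, $\tilde h(\rho)=0$ and $\|h\|_\infty\le C$. Take $\phi=\sum_{|z|\le R}z\eta(z)$. Since the two currents agree,
\[
0=\int\cB_0\phi\,d\nu_\alpha=\int(\tau_1h-h)\phi\,d\nu_\alpha=\sum_z\operatorname{Cov}_{\nu_\alpha}(h,\eta(z))=\chi(\alpha)\tilde h'(\alpha).
\]
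Thus $\tilde h\equiv0$.

Let $\Pi_x$ and $\Pi_x'$ be the averages over the permutations of $x+[-R,R]$ and of $x+[-R,R-1]$. Then $\Pi_x'\tau_xh=0$, while $\Pi_{x-1}F$ and $\Pi_xF$ are both symmetric in the sites of $x+[-R,R-1]$. Summing by parts,
\[
\sum_x\langle\Pi_xF,\cB_xG\rangle=\sum_x\int\Pi_xF\;G\;\tau_xb\,d\nu_\rho
=\sum_x\int(\Pi_{x-1}F-\Pi_xF)(G-\Pi_x'G)\,\tau_xh\,d\nu_\rho .
\]
The rest of $\langle F,\cB G\rangle$ is $\sum_x\langle F-\Pi_xF,\cB_x(G-\Pi_xG)\rangle$. The Poincar\'e inequality in a box of fixed size gives $\sum_x\|F-\Pi_xF\|_2^2\le CD(F)$, and likewise for $\Pi'_x$. This proves \eqref{eq:sector}. By approximation, \eqref{eq:sector} extends to continuous functions whose oscillations in the individual coordinates are summable. This class lies in the domains of both generators and is preserved by both semigroups \cite[Theorem I.3.9]{Lig}.

Now let $u_s=\int_s^Te^{(s'-s)\cL}W_{s'}\,ds'$, so that $-\partial_su=\cL u+W$ and $u_T=0$. The second moment under $\cL$ equals
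\[
2\int_0^T\langle W_s,u_s\rangle\,ds=\|u_0\|_2^2-2\int_0^T\langle u_s,\cL u_s\rangle\,ds .
\]
This is comparable to $\mathcal N(u)^2:=\|u_0\|_2^2+\int_0^TD(u_s)\,ds$. Define $u'$ from $\cL'$ in the same way. Then $-\partial_s(u-u')=\cL(u-u')+\cB u'$. Multiplying by $u-u'$, integrating and using \eqref{eq:sector}, we get $\mathcal N(u-u')^2\le C\mathcal N(u-u')\mathcal N(u')$. So $\mathcal N(u)\le C\mathcal N(u')$, and the reverse bound follows by symmetry.
\end{proof}

We compare $\cL$ with $4\cL^{\eps/4}$ and change time by a factor $4$. This affects only the constants in Theorems \ref{th:BG}--\ref{th:cubic}. So, \emph{from now on, $\cL=\cL^\eps$ with $\eps\le1/4$.} In Sections \ref{ssec:aux} and \ref{ssec:block} we take $\eps>0$ and put
\[
\kappa=\frac qp\le e^{-2\eps},\qquad V=\eps(1-2\rho),\qquad \ell_*=C_*\,\eps^{-2}\log^2(2/\eps).
\]
The constant $C_*=C_*(\rho)\ge16$ is fixed in Section \ref{ssec:block}. For $\eps=0$ we set $\ell_*=\infty$.

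\subsection{Auxiliary estimates}\label{ssec:aux}

The first lemma takes the place of the Kipnis--Varadhan inequality. It is a forward-backward martingale decomposition in the spirit of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lem:mart}
Let $u>0$. Suppose that for each $s\in[0,T]$ there is $Z_s=Z_s(\eta_0,\eta_u)$ with
\[
\E_\rho[Z_s\mid\eta_0]=W_s(\eta_0),\qquad\E_\rho[Z_s\mid\eta_u]=0,\qquad\E_\rho[Z_s^2]\le\varphi(s).
\]
Then $\E_\rho[(\int_0^TW_s(\eta_s)\,ds)^2]\le4u\int_0^T\varphi(s)\,ds$.
\end{lemma}

\begin{proof}
Fix $s\in[0,u)$. For the indices $k\ge0$ with $s_k:=s+ku\le T$, let $Y_k=Z_{s_k}(\eta_{s_k},\eta_{s_k+u})$. By the Markov property, $Y_k$ is orthogonal to every function of the path from time $s_k+u$ on. Likewise, $W_{s_k}(\eta_{s_k})-Y_k$ is orthogonal to every function of the path up to time $s_k$. Each of the two sequences is thus orthogonal, with second moments at most $\varphi(s_k)$. Hence $\E_\rho[(\sum_kW_{s_k}(\eta_{s_k}))^2]\le4\sum_k\varphi(s_k)$. Integrate over $s\in[0,u)$ and apply the Cauchy--Schwarz inequality.
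\end{proof}

To construct $Z_s$ we use the Hecke algebra structure of the ASEP \cite{ADHR,Buf}. Let $\sT_i$ be the Markov kernel that acts on the sites $(i,i+1)$ by turning $10$ into $01$ with probability one, and $01$ into $10$ with probability $\kappa$. Then $\cL^\eps=p\sum_i(\sT_i-1)$. In a product of kernels, the leftmost acts first. The Hecke relations are
\[
\sT_i^2=(1-\kappa)\sT_i+\kappa,\qquad\sT_i\sT_{i+1}\sT_i=\sT_{i+1}\sT_i\sT_{i+1},\qquad\sT_i\sT_k=\sT_k\sT_i\quad(|i-k|>1).
\]
They define a Markov kernel $\sT_\pi$ for each permutation $\pi$ of a finite interval, as the product along any reduced word. If $\pi^i$ is $\pi$ with the values at $i$ and $i+1$ exchanged, then $\sT_{\rm id}=1$ and
\begin{equation}\label{eq:hecke}
\sT_i\sT_\pi=\begin{cases}\sT_{\pi^i},&\pi(i)<\pi(i+1),\\(1-\kappa)\sT_\pi+\kappa\sT_{\pi^i},&\pi(i)>\pi(i+1).\end{cases}
\end{equation}

Given a finite interval $I$ and $\xi\in\{0,1\}^I$, sort $\xi$ as follows. Take its zeros from left to right, and move each one across all the ones to its left by exchanges $10\to01$. If these exchanges occur at the bonds $i_1,\dots,i_k$, in this order, set
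\[
K_\xi=\sT_{i_1}\cdots\sT_{i_k}.
\]
This kernel acts only on the sites of $I$. Finally, let $\sigma_u$ be the ASEP at time $u$ started from the step $\one\{y\le0\}$.

\begin{lemma}[Factorization]\label{lem:fact}
For each $u>0$ there is a random permutation $\pi$ of $\Z$, which preserves a partition of $\Z$ into finite intervals, such that $e^{u\cL}=E[\sT_\pi]$ and the following hold.
\begin{enumerate}
\item[(i)] For each $z\in\Z$, the configuration $y\mapsto\one\{\pi(z+1-y)>z\}$ has the law of $\sigma_u$.
\item[(ii)] Let $I_1,\dots,I_m$ be disjoint finite intervals, let $z_1,\dots,z_m\in\Z$, and let $\xi_k(y)=\one\{\pi(y)>z_k\}$ for $y\in I_k$. Then $\sT_\pi=K_{\xi_1}\cdots K_{\xi_m}\sT_{\pi'}$ for a permutation $\pi'$ determined by $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each bond $i$ a Poisson clock of rate $p$, and apply $\sT_i$ at each ring. The bonds that do not ring before time $u$ cut $\Z$ into finite intervals. In each interval the transition kernel, given the clocks, is a finite product of the $\sT_i$. Expand this product by \eqref{eq:hecke}, starting from its last factor. We obtain the average of $\sT_\pi$ over the following random $\pi$. Start from the identity and read the rings backwards in time. At a ring of bond $i$, exchange $\pi(i)$ and $\pi(i+1)$ with probability one if they are in increasing order, and with probability $\kappa$ otherwise. On $\Z$, the kernel $\sT_\pi$ is the product over the intervals.

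During this construction, $\one\{\pi(\cdot)>z\}$ evolves as the ASEP with drift to the left, started from $\one\{y>z\}$. A reflection gives (i).

Each exchange used to sort $\xi_1$ takes place at a bond where the current permutation has $\pi(i)>z_1\ge\pi(i+1)$. At such a bond, $\sT_\pi=\sT_i\sT_{\pi^i}$ by \eqref{eq:hecke}. Repeating this extracts the factor $K_{\xi_1}$ and changes $\pi$ only on $I_1$. Continuing with $I_2,\dots,I_m$ gives (ii).
\end{proof}

The next lemma is the main step. Let $1\le\ell\le r$ be integers and let $M>0$. Consider the integer intervals $B=(0,\ell]$ and $I=(-r,\ell+r]$, and define
\[
S_r^-(\eta)=\sum_{-r<y\le0}\bar\eta(y),\qquad S_r^+(\eta)=\sum_{\ell<y\le\ell+r}\bar\eta(y),\qquad
m(\eta)=\max_{0\le x\le x'\le\ell}\Big|\sum_{x<y\le x'}\bar\eta(y)\Big|.
\]
For $\eta,\eta'$ that differ by a permutation of the sites of $B$, let
\[
X_r(\eta,\eta')=r^{-1/2}\big(|S_r^-(\eta)|+|S_r^+(\eta)|+m(\eta)+m(\eta')\big).
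\]
This is symmetric in $\eta$ and $\eta'$. Call $\xi\in\{0,1\}^I$ \emph{favourable} if
\[
S_r^-(\xi)\ge(M+12)\sqrt r,\qquad S_r^+(\xi)\le-(M+12)\sqrt r,\qquad m(\xi)\le6\sqrt r .
\]

\begin{lemma}[Erasing a box]\label{lem:erase}
If $r\ge\ell_*$, $\xi$ is favourable and $X_r(\eta,\eta')\le M$, then
\[
\sum_{\zeta\in\{0,1\}^I}\min\{K_\xi(\eta,\zeta),K_\xi(\eta',\zeta)\}\ge\frac12 .
\]
\end{lemma}

\begin{proof}
\emph{A description of $K_\xi$.} Place at each $y\in I$ a carrier of type $\xi(y)$ with load $\eta(y)$, and let the carriers move as $\xi$ is sorted. In each exchange a carrier of type $1$ passes a carrier of type $0$ on its right. By the definition of $\sT_i$, both keep their loads, with one exception: if the loads are $0$ and $1$ respectively, they are traded with probability $1-\kappa$.

Call a carrier defective if its load differs from its type. Then only defective carriers interact, and each meeting repairs both with probability $1-\kappa$. The final positions of the carriers depend only on $\xi$. So the output is determined by the set of carriers that remain defective.

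This set can be computed with a stack, much as in Martin's queue for the multi-type ASEP \cite{Mar}. Let $G_y\ge1$, $y\in I$, be independent with $P(G_y>k)=\kappa^k$. Scan $I$ from left to right.
\begin{itemize}
\item If $(\xi(y),\eta(y))=(1,0)$, put $y$ on top of the stack.
\item If $(\xi(y),\eta(y))=(0,1)$, pass over the top $G_y-1$ entries and remove the next one. If the stack has fewer than $G_y$ entries, all are passed over, and we say that $y$ escapes.
\end{itemize}
The carriers that remain defective are those in the final stack and those that escaped. The size of the stack after site $y$ equals the number of escapes so far plus
\[
H(y)=\sum_{-r<x\le y}(\xi(x)-\eta(x)).
\]

\emph{The coupling.} Run the procedure for $\eta$ and for $\eta'$ with the same variables $G_y$. Let $H'$ be the analogue of $H$ for $\eta'$; it agrees with $H$ for $y\le0$ and for $y\ge\ell$. Put $g=\lceil\sqrt r\,\rceil$, and let $h$ be the minimum of $H$ and $H'$ over $\{0,\dots,\ell\}$. The hypotheses give
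\begin{equation}\label{eq:valley}
h\ge6\sqrt r\ge3g,\qquad h-H(\ell+r)\ge6\sqrt r\ge3g .
\end{equation}

Consider the event that $G_y\le g$ for all $y$ and that, in the run for $\eta$, no entry is passed over $g$ times. An entry survives each meeting with probability $\kappa$. So the event fails with probability at most
\[
2|I|\kappa^g\le6re^{-2\eps\sqrt r}\le6\eps^{-2}e^{-\eps\sqrt r}\le6\eps^{-2}(\eps/2)^4\le\tfrac12,
\]
where we used $s^2\le e^s$ for $s=\eps\sqrt r$. We show that on this event the two outputs coincide. Note that no escape can occur while the stack has at least $g$ entries.

The two runs agree up to site $0$. Let $e$ be the number of escapes by then. By \eqref{eq:valley} there is no escape in $B$, and both stacks keep at least $h+e$ entries there. Hence the lowest $h+e-g$ entries, which we call \emph{old}, are untouched while $B$ is scanned. After site $\ell$ the two stacks have the same size and the same old entries. Call their other entries at that moment \emph{suspect}.

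From then on, the two runs add the same sites and remove entries at the same heights. It is therefore enough to show that every suspect entry is removed in the run for $\eta$. The size of the stack changes by at most one at each step, and it equals $H+e$ until it drops below $g$. By \eqref{eq:valley}, it must take the value $h+e-2g\ge g$. By that time at least $g$ old entries have been removed. A suspect entry still present would have been passed over at each of these removals, which our event excludes.
\end{proof}

It remains to show that favourable patterns occur. By Lemma \ref{lem:fact}(i), it is enough to compare $\sigma_u$ with equilibrium near the characteristic. We use the local comparison strategy of Cator and Pimentel \cite{CP}, the marking argument of Ferrari, Kipnis and Saada \cite{FKS}, and the exponential moment method of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. The identity \eqref{eq:EJS} appears in the work of Landon and Sosoe \cite{LS}; we include its short proof.

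\begin{lemma}[Local equilibrium]\label{lem:step}
Let $A\ge1$, $r\ge\ell_*$, $u=Ar^{3/2}/\eps$ and $\Lambda=\{y\in\Z:|y-\frac12-Vu|\le3r\}$. There is a coupling of $\sigma_u$ with a configuration $\omega$ of law $\nu_\rho$ such that
\[
P\Big(\sum_{y\in\Lambda}|\sigma_u(y)-\omega(y)|>4\sqrt r\Big)\le C(\rho)\big(A^{-1/6}+C_*^{-1}\big),
\]
where $C(\rho)$ does not depend on $A$ or $C_*$.
\end{lemma}

\begin{proof}
Let $\eta^{\alpha,\beta}$ be the ASEP started from the product measure $\nu_{\alpha,\beta}$ with density $\alpha$ on $\{y\le0\}$ and $\beta$ on $\{y>0\}$. Couple the initial data monotonically in $\alpha$ and $\beta$, and run all the processes in the basic coupling. We take $\sigma_u=\eta_u^{1,0}$ and $\omega=\eta_u^{\rho,\rho}$.

Put $z=\min\Lambda-1$, so that $|z-Vu|\le4r$. Let $J^{\alpha,\beta}$ be the number of particles of $\eta^{\alpha,\beta}$ that go from $\{y\le0\}$ at time $0$ to $\{y>z\}$ at time $u$, minus the number that go from $\{y>0\}$ to $\{y\le z\}$.

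\emph{Step 1: an exponential moment.} For $\alpha,\beta\in(0,1)$,
\begin{equation}\label{eq:EJS}
E\big[e^{\vartheta J^{\alpha,\beta}}\big]=e^{\eps u(\beta-\alpha)}\Big(\frac{1-\beta}{1-\alpha}\Big)^z,\qquad\text{where } e^\vartheta=\frac{\beta(1-\alpha)}{\alpha(1-\beta)} .
\end{equation}
To see this, let $\cL_\vartheta$ be the Feynman--Kac generator that gives weight $e^{\vartheta}$ to jumps from $0$ to $1$ and weight $e^{-\vartheta}$ to jumps from $1$ to $0$. By the choice of $\vartheta$, every bond $(x,x+1)$, including $(0,1)$, contributes $\eps\int(\eta(x+1)-\eta(x))F\,d\nu_{\alpha,\beta}$ to $\int\cL_\vartheta F\,d\nu_{\alpha,\beta}$. For local $F$ the sum telescopes to $\eps(\beta-\alpha)\int F\,d\nu_{\alpha,\beta}$. Local functions are a core for $\cL_\vartheta$, which is a bounded perturbation of $\cL$. Hence the current $J_0$ across $(0,1)$ satisfies
\[
E\big[e^{\vartheta J_0}F(\eta^{\alpha,\beta}_u)\big]=e^{\eps u(\beta-\alpha)}\int F\,d\nu_{\alpha,\beta}.
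\]
Now $J^{\alpha,\beta}-J_0$ equals $-\sum_{0<y\le z}\eta^{\alpha,\beta}_u(y)$ if $z\ge0$, and $\sum_{z<y\le0}\eta^{\alpha,\beta}_u(y)$ if $z<0$. Choosing $F$ accordingly gives \eqref{eq:EJS}.

\emph{Step 2: second class particles.} Define $\alpha_s$ by $\alpha_s/(1-\alpha_s)=e^s\rho/(1-\rho)$. Let $\theta=A^{-1/6}r^{-1/2}$, $\alpha=\alpha_\theta$ and $\beta=\alpha_{2\theta}$. In the ordered triple
\[
\eta^{\alpha,\rho}\le\eta^{\alpha,\beta}\le\eta^{1,\beta},
\]
the second class particles start in $\{y>0\}$ and the third class particles start in $\{y\le0\}$. At time $u$, let $N_2$ be the number of second class particles in $\{y\le z\}$ and $N_3$ the number of third class particles in $\{y>z\}$. Then $N_2=J^{\alpha,\rho}-J^{\alpha,\beta}$.

Let $\Phi(s)=\eps u\alpha_s+z\log(1-\alpha_s)$. For $s\in[0,2]$,
\[
\Phi''(s)=\chi(\alpha_s)\big(Vu-z-2\eps u(\alpha_s-\rho)\big)\le r-c\,\eps us,
\]
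with $c=c(\rho)>0$. By the Cauchy--Schwarz inequality and \eqref{eq:EJS},
\[
E\big[e^{-\theta N_2/2}\big]^2\le e^{\Phi(2\theta)-2\Phi(\theta)+\Phi(0)}\le e^{r\theta^2-c\eps u\theta^3}\le e^{1-c\sqrt A}.
\]
As $\theta\sqrt r\le1$, we obtain $P(N_2\le\sqrt r)\le e^{1-c\sqrt A/2}$.

\emph{Step 3: third class particles.} Mark each particle of $\eta^{1,\beta}-\eta^{\alpha,\rho}$ by its class, $2$ or $3$. Condition on the paths of these two processes. Rings on a bond between two marked particles do not affect those paths. So, whenever two marked particles are neighbours, their marks change from $23$ to $32$ at rate $p$ and from $32$ to $23$ at rate $q$.

Let $\mathrm{Inv}$ be the number of pairs in which a $2$ lies to the left of a $3$. The weight $\kappa^{\mathrm{Inv}}$ satisfies detailed balance for every exchange. It dominates the initial law of the marks, which is the point mass at $\dots333222\dots$. Hence each sequence of marks has probability at most $\kappa^{\mathrm{Inv}}$ at time $u$. The sequences with $\mathrm{Inv}=k$ correspond to the partitions of $k$, of which there are at most $e^{3\sqrt k}$. Since $\eps\sqrt r\ge3$,
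\[
P(\mathrm{Inv}>r)\le\sum_{k>r}e^{3\sqrt k-2\eps k}\le\eps^{-1}e^{-\eps r}\le\frac1{\eps^2r}\le\frac1{C_*}.
\]
As $N_2N_3\le\mathrm{Inv}$, Step 2 gives $P(N_3>\sqrt r)\le C_*^{-1}+e^{1-c\sqrt A/2}$.

\emph{Step 4: conclusion.} Since $\eta^{1,0}\le\eta^{1,\beta}$ and $\eta^{\alpha,\beta}\le\eta^{\beta,\beta}$,
\[
\sum_{y\in\Lambda}(\sigma_u(y)-\omega(y))^+\le N_3+\sum_{y\in\Lambda}\big(\eta_u^{\beta,\beta}(y)-\eta_u^{\rho,\rho}(y)\big).
\]
The last sum is nonnegative, with mean $|\Lambda|(\beta-\rho)\le4A^{-1/6}\sqrt r$. So the left side exceeds $2\sqrt r$ with probability at most $C(A^{-1/6}+C_*^{-1})$. The map $\eta(y)\mapsto1-\eta(1-y)$ preserves the step and the basic coupling, and it changes $(\rho,V)$ into $(1-\rho,-V)$. It gives the same bound for the negative part.
\end{proof}

\subsection{The block estimate}\label{ssec:block}

\begin{proposition}\label{prop:block}
There are $C_*$ and $C$, depending only on $\rho$, such that for all $\ell\ge\ell_*$ and $w\in\mathcal C_\ell$,
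\[
\tn w^2\le C\,\frac{\ell^{5/2}}\eps\,\|w\|_4^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition of $w$.} Let $\eta$ have law $\nu_\rho$, and obtain $\eta'$ from it by an independent uniform permutation of the sites of $B$. The pair $(\eta,\eta')$ is exchangeable and $E[w(\eta')\mid\eta]=0$. Let $r_k=2^k\ell$, and let $k^*$ be the first $k\ge0$ with $X_{r_k}(\eta,\eta')\le M$.

With the convention $S^\pm_{r_{-1}}=0$, and since $\sum_{i\ge0}2^{-i/2}\le4$,
\[
\sum_{i<k}X_{r_i}\le\frac{4(m(\eta)+m(\eta'))}{\sqrt\ell}+4\sum_\pm\sum_{i<k}\frac{|S^\pm_{r_i}-S^\pm_{r_{i-1}}|}{\sqrt{r_i}} .
\]
The $2k+1$ terms on the right are independent. By the inequalities of Hoeffding and Doob, their exponential moments are bounded by an absolute constant. Hence $P(k^*\ge k)\le C_1^{k+1}e^{-Mk}$ with $C_1$ absolute. We fix $M$ so that
\[
P(k^*\ge k)\le C_12^{-8k}.
\]
Set
\[
\Delta_k=(w(\eta)-w(\eta'))\one\{k^*=k\},\qquad w_k(\eta)=E[\Delta_k\mid\eta].
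\]
Then $\|\Delta_k\|_2\le C2^{-2k}\|w\|_4$ and $w=\sum_kw_k$ in $L^2$. Moreover, $\Delta_k$ is antisymmetric in $(\eta,\eta')$ and depends only on the sites of $(-r_k,\ell+r_k]$. We will show that
\begin{equation}\label{eq:goal}
\tn{w_k}^2\le C\eps^{-1}r_k^{5/2}\|\Delta_k\|_2^2 .
\end{equation}
The proposition follows by summing the square roots, because $\sum_k2^{5k/4-2k}<\infty$.

\emph{Step 2: choice of the time.} Fix $k$, and put $r=r_k$, $I=(-r,\ell+r]$, $u=Ar^{3/2}/\eps$ and $z=\lfloor Vu\rfloor$. Take $\pi$ from Lemma \ref{lem:fact}, and for $x\in\Z$ define
\[
\xi_x(y)=\one\{\pi(x+y)>x+z\},\qquad y\in I.
\]
By Lemma \ref{lem:fact}(i), $\xi_x$ has the law of $(\sigma_u(z+1-y))_{y\in I}$. In particular, $\mathsf p=P(\xi_x\text{ is favourable})$ does not depend on $x$. Note that $z+1-I$ is contained in the interval $\Lambda$ of Lemma \ref{lem:step}.

Under $\nu_\rho$, the events
\[
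S_r^-\ge(M+16)\sqrt r,\qquad S_r^+\le-(M+16)\sqrt r,\qquad m\le2\sqrt r
\]
are independent. The third has probability at least $3/4$ by Kolmogorov's inequality. By the central limit theorem, their intersection has probability at least $2c_0(\rho)>0$ once $r\ge r_*(\rho)$. A configuration in this intersection is still favourable after a change at no more than $4\sqrt r$ sites. We now fix $A$ and $C_*\ge r_*$, depending only on $\rho$, so that the bound of Lemma \ref{lem:step} is at most $c_0$. Then $\mathsf p\ge c_0$.

\emph{Step 3: one box.} When $\xi$ is favourable and $k^*=k$, let $\mu_\xi(\eta,\eta';\cdot)$ be the probability measure proportional to $\min\{K_\xi(\eta,\cdot),K_\xi(\eta',\cdot)\}$. It is symmetric in $(\eta,\eta')$, and it is at most $2K_\xi(\eta,\cdot)$ by Lemma \ref{lem:erase}. For $K_\xi(\eta,\zeta)>0$ define
\[
\psi(\xi,\eta,\zeta)=\frac{\one\{\xi\text{ favourable}\}}{\mathsf p}\;\frac{E[\Delta_k\,\mu_\xi(\eta,\eta';\zeta)\mid\eta]}{K_\xi(\eta,\zeta)},
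\]
and set $\psi=0$ otherwise. Then
\begin{gather}
\sum_\zeta K_\xi(\eta,\zeta)\psi(\xi,\eta,\zeta)=\frac{\one\{\xi\text{ favourable}\}}{\mathsf p}\,w_k(\eta),\label{eq:p1}\\
\sum_\eta\nu_\rho(\eta)K_\xi(\eta,\zeta)\psi(\xi,\eta,\zeta)=0,\label{eq:p2}\\
|\psi(\xi,\eta,\zeta)|\le\frac{2\cdot\one\{\xi\text{ favourable}\}}{\mathsf p}\,E\big[|\Delta_k|\;\big|\;\eta\big].\label{eq:p3}
\end{gather}
Identity \eqref{eq:p2} holds because $\Delta_k\,\mu_\xi(\eta,\eta';\zeta)$ is an antisymmetric function of an exchangeable pair.

\emph{Step 4: many boxes.} Suppose first that $v$ is supported in a finite subset $\mathcal X$ of one residue class modulo $|I|$. The windows $x+I$, $x\in\mathcal X$, are then disjoint. By Lemma \ref{lem:fact}, we can sample $(\eta_0,\eta_u)$ as follows. Take $\eta_0$ of law $\nu_\rho$, independent of $\pi$. Apply $K_{\xi_x}$ in each window $x+I$, independently, to obtain $\zeta$. Then draw $\eta_u$ from $\sT_{\pi'}(\zeta,\cdot)$. Let
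\[
\psi_x=\psi\big(\xi_x,(\tau_x\eta_0)|_I,(\tau_x\zeta)|_I\big),\qquad Z_s=\sum_{x\in\mathcal X}v_s(x)\psi_x .
\]

By \eqref{eq:p1}, $E[Z_s\mid\eta_0]=\sum_xv_s(x)\tau_xw_k(\eta_0)$. Given $\pi$, the restrictions of $(\eta_0,\zeta)$ to the different windows and to the rest of $\Z$ are independent. So \eqref{eq:p2} gives $E[\psi_x\mid\pi,\zeta]=0$. Since $\eta_u$ is independent of $\eta_0$ given $(\pi,\zeta)$, it follows that $E[Z_s\mid\eta_u]=0$. Finally, given $\pi$ the variables $\psi_x$ are independent and centered. By \eqref{eq:p3},
\[
E[Z_s^2]=\sum_xv_s(x)^2E[\psi_x^2]\le\frac4{c_0}\|\Delta_k\|_2^2\sum_xv_s(x)^2 .
\]
No independence between the patterns $\xi_x$ is needed. Lemma \ref{lem:mart}, applied to $E[Z_s\mid\eta_0,\eta_u]$, now yields
\[
\E_\rho\Big[\Big(\int_0^T\sum_xv_s(x)\,\tau_xw_k(\eta_s)\,ds\Big)^2\Big]\le\frac{16u}{c_0}\|\Delta_k\|_2^2\int_0^T\sum_xv_s(x)^2\,ds .
\]
A general $v$ splits into $|I|\le3r$ residue classes, which costs a factor $3r$ by the Cauchy--Schwarz inequality. As $u=Ar^{3/2}/\eps$, this proves \eqref{eq:goal}.
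\end{proof}

\subsection{Proof of Theorem \ref{th:BG}}

In the expansion of $\int U_{k,\ell}^4\,d\nu_\rho$, a term vanishes unless each of its sites appears at least twice. Hence
\begin{equation}\label{eq:U}
\|U_{k,\ell}\|_4\le C_k\,\ell^{-k/2}.
\end{equation}
Since $\tilde f(\rho)=\tilde f'(\rho)=0$, we get $\|\Psi_\ell f\|_4\le C/\ell$.

Let $\ell_i=\min\{2^id,L\}$, and let $N$ be the first index with $\ell_N=L$. Write
\begin{equation}\label{eq:tele}
f-\Psi_Lf=(f-\Psi_df)+\sum_{i=1}^Ng_i,\qquad g_i=\Psi_{\ell_{i-1}}f-\Psi_{\ell_i}f\in\mathcal C_{\ell_i}.
\end{equation}
A translate of the first term belongs to $\mathcal C_\ell$ for a fixed $\ell$, so its seminorm is bounded by \eqref{eq:KV}. Also $\|g_i\|_4\le C/\ell_i$. By \eqref{eq:KV} and Proposition \ref{prop:block},
\[
\tn{g_i}\le C\ell_i^{1/2}\quad\text{for all }i,\qquad\tn{g_i}\le C\eps^{-1/2}\ell_i^{1/4}\quad\text{if }\ell_i\ge\ell_* .
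\]
Summing the geometric series,
\[
\tn{f-\Psi_Lf}\le C\min\big\{L^{1/2},\ \ell_*^{1/2}+\eps^{-1/2}L^{1/4}\big\},
\]
which is \eqref{eq:BG1}.

For \eqref{eq:BG2}, the identity $\bar\eta(x)^2=\chi(\rho)+(1-2\rho)\bar\eta(x)$ gives
\[
\big(\vec\eta^L(0)\big)^2-\frac{\chi(\rho)}L=\Big(1-\frac1L\Big)U_{2,L}+\frac{1-2\rho}L\,U_{1,L}.
\]
By \eqref{eq:U}, the function $e_L=\Psi_Lf-\frac12\tilde f''(\rho)\{(\vec\eta^L(0))^2-\chi(\rho)/L\}$ satisfies $\|e_L\|_2\le CL^{-3/2}$. It has mean zero, so \eqref{eq:CS} gives
\begin{equation}\label{eq:eL}
\tn{e_L}_T^2\le CT/L^2 .
\end{equation}
With $T=tn^a$, this proves \eqref{eq:BG2} for $L\ge d$. For $L<d$, \eqref{eq:BG2} follows directly from \eqref{eq:CS}. \qed

\section{Proof of the principle for higher degree functions}\label{sec:higher}

Suppose in addition that $\tilde f''(\rho)=0$. By \eqref{eq:U}, the terms of \eqref{eq:tele} now satisfy $\|g_i\|_4\le C\ell_i^{-3/2}$. So \eqref{eq:KV} gives $\tn{g_i}\le C$ for all $i$. In particular, for every $\eps\ge0$,
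\begin{equation}\label{eq:log}
\tn{f-\Psi_Lf}\le C\log L .
\end{equation}
For $\ell_i\ge\ell_*$, Proposition \ref{prop:block} gives $\tn{g_i}\le C\eps^{-1/2}\ell_i^{-1/4}$, and these terms have a bounded sum. There are at most $C\log(2/\eps)$ other terms. Hence $\tn{f-\Psi_Lf}\le C\log(2/\eps)$ for all $L\ge d$. By \eqref{eq:CS}, $\tn{\Psi_Lf}_T^2\le CT/L^2$. Letting $L\to\infty$ with $T$ fixed proves Theorem \ref{th:cubic}. \qed

\section{Proof of optimality}\label{sec:lower}

We prove Theorem \ref{th:lower}. Recall that we have reduced it to $n=1$ and $\cL=\cL^\eps$ with $\eps\le1/4$. By \eqref{eq:eL}, we may assume that the hypothesis concerns $f-\Psi_Lf$. This replaces $A_1+A_2$ by at most $C(A_1+A_2+1)$, which is harmless for large $L_0$.

For a local function $g$ of mean zero and $\lambda>0$, let
\[
\Sigma_\eps(g,T)=\lim_{N\to\infty}\frac1N\E_\rho\Big[\Big(\int_0^T\sum_{x=1}^N\tau_xg(\eta_s)\,ds\Big)^2\Big],\qquad
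\mathcal R_\eps(g)^2=\lambda^2\int_0^\infty e^{-\lambda T}\Sigma_\eps(g,T)\,dT .
\]
Then $\mathcal R_\eps$ is a seminorm, and the hypothesis gives
\begin{equation}\label{eq:hyp}
\mathcal R_\eps(f-\Psi_Lf)^2\le A_1+\frac{2A_2}{\lambda L^2}.
\end{equation}

Write $\cL^\eps=\mathcal S+\eps\mathcal A$, with $\mathcal S$ symmetric and $\mathcal A$ antisymmetric. Let $\lla F,G\rra=\sum_x\operatorname{Cov}_{\nu_\rho}(F,\tau_xG)$ and $w=\bar\eta(1)\bar\eta(2)$. Let $Q_T$ be the position of a second class particle started at the origin in equilibrium. We use three published facts.
\begin{enumerate}
\item[(a)] The variational formula \cite{LQSY,QV3}: $\frac12\mathcal R_\eps(g)^2=\lla g,(\lambda-\cL^\eps)^{-1}g\rra$ equals
\[
\sup_{F\text{ local}}\big\{2\lla g,F\rra-\lla F,(\lambda-\mathcal S)F\rra-\eps^2\lla\mathcal AF,(\lambda-\mathcal S)^{-1}\mathcal AF\rra\big\}.
\]
In particular, $\mathcal R_\eps(g)$ is nonincreasing in $\eps$.
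\item[(b)] The Green--Kubo formula \cite{LQSY}: $\chi(\rho)E[(Q_T-VT)^2]=\chi(\rho)T+\eps^2\Sigma_\eps(w,T)$.
\item[(c)] The second class particle estimate of \cite{BQS} (Section 4 of the arXiv version), after a reflection and a bounded time change: there are $c,C>0$, depending only on $\rho$, such that $E[(Q_T-VT)^2]\ge c(\eps T)^{4/3}$ for $0<\eps\le1/4$ and $T\ge C\eps^{-4}$.
\end{enumerate}
By (b) and (c), there is $C_2\ge1$ such that $\Sigma_\eps(w,T)\ge c\eps^{-2/3}T^{4/3}$ for $T\ge C_2\eps^{-4}$. Together with (a), this gives
\begin{equation}\label{eq:low}
\mathcal R_\eps(w)^2\ge c\,\eps_1^{-2/3}\lambda^{-1/3}\qquad\text{whenever }\eps\le\eps_1\le\tfrac14\text{ and }\lambda^{-1}\ge C_2\eps_1^{-4}.
\end{equation}

For a constant $\beta\in(0,1)$, choose
\[
\eps_1=\max\big\{\eps,(C_2/\beta)^{1/3}L^{-1/2}\big\},\qquad\lambda^{-1}=\beta L^{3/2}/\eps_1 .
\]
For large $L$ the conditions of \eqref{eq:low} hold, and $\lambda L^2\ge1$. From \eqref{eq:low}, \eqref{eq:CS} and \eqref{eq:U},
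\[
\mathcal R_\eps(w)^2\ge c\beta^{1/3}\frac{\sqrt L}{\eps_1},\qquad\mathcal R_\eps(U_{2,L})^2\le\frac C{\lambda L}=C\beta\frac{\sqrt L}{\eps_1}.
\]
Fixing $\beta$ small, we conclude that
\[
\mathcal R_\eps(w-U_{2,L})^2\ge c\min\{L,\sqrt L/\eps\}.
\]

Finally, let $f_1=f-\frac12\tilde f''(\rho)w$, so that
\[
f-\Psi_Lf=\tfrac12\tilde f''(\rho)(w-U_{2,L})+(f_1-\Psi_Lf_1).
\]
By \eqref{eq:log}, $\mathcal R_\eps(f_1-\Psi_Lf_1)^2\le C\log^2L$. This is negligible for large $L$, since $\min\{L,\sqrt L/\eps\}\ge\sqrt L$. The theorem follows from \eqref{eq:hyp}. \qed

\end{document}
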